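\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.9cm,includefoot,footskip=30pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\I{\mathcal I}
\def\L{\mathcal L}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\Sp{\mathcal S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}

\title[Non-big Ulrich bundles on fourfolds: a short proof]{A short proof of the classification of non-big Ulrich bundles on fourfolds}
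\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lopez, Mu\~noz and Sierra on non-big Ulrich bundles on smooth fourfolds. If the determinant is big, one adjunction formula bounds its degree on a covering family of lines. If it is not, the bundle comes from the base of a scroll, and a divisor that is a section of the scroll determines most of the special cases. No classification of singular varieties is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth complex projective variety $X\subseteq\P^N$ of dimension $n$, with hyperplane class $H$. An \emph{Ulrich bundle} on $X$ is a vector bundle $\E$ whose twists $\E(-1),\dots,\E(-n)$ have no cohomology; see \cite{es,be} for background. Such a bundle is globally generated, and it is big unless $X$ is covered by lines \cite{lo,ls}. The non-big ones were classified for $n\le3$ in \cite{lo,lm}, and for $n=4$ by Lopez, Mu\~noz and Sierra in \cite[Thm.~1]{lms1}. The purpose of this paper is to simplify the proof of the last result.

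The statement compares two morphisms. One is the nef value morphism $\phi:X\to X'$, given by the multiples of $K_X+\tau H$, where $\tau$ is the least number for which this class is nef. The other is the morphism $p:X\to B$ with connected fibers in the Stein factorization of the map $\Phi$ from $X$ to a Grassmannian defined by $\E$. (They are called $\phi_\tau$ and $\widetilde\Phi$ in \cite{lms1}.) We set $b=\dim B$. Products carry the Segre polarization, and the remaining terms are defined in \S\ref{not}. We keep the labels of \cite{lms1}.

\begin{bthm}[Lopez--Mu\~noz--Sierra]\label{main}
Let $\E$ be a non-big Ulrich bundle of rank $r$ on a smooth fourfold $X\subseteq\P^N$. When $c_1(\E)^4=0$, one of the following holds.
\begin{itemize}
\item[(i)] $X$ is a linear $\P^4$ and $\E$ is trivial.
\item[(ii1)] $X=\P^1\times\P^3$, $\Phi$ is the projection to $\P^3$, and $\E$ is the pull-back of $\O_{\P^3}(1)^{\oplus r}$.
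\item[(ii2)] $b=1$ and $(X,\O_X(1),\E)$ is a linear Ulrich triple with bundle map $p=\phi$. Thus $\E$ is the pull-back of a twist of an Ulrich bundle on $B$.
\item[(iii)] $X=\P^2\times\P^2$ and $\E$ is the pull-back of $\O_{\P^2}(2)^{\oplus r}$ from one factor.
\item[(iv)] $X=\P^1\times Q_3$ and $\E$ is the pull-back of $\Sp(1)^{\oplus r/2}$.
\item[(v1)] $X$ is a hyperplane section of $\P^2\times\P^3$ and $\E$ is the pull-back of $\O_{\P^3}(2)^{\oplus r}$.
\item[(v2)] $b=2$ and $(X,\O_X(1),\E)$ is a linear Ulrich triple with bundle map $p=\phi$.
\item[(v3)] $b=3$, $(X,\O_X(1),\E)$ is a linear Ulrich triple with bundle map $p$, and $X$ maps onto a smooth curve with every fiber a Segre variety $\P^1\times\P^2$.
\item[(vi)] $b=3$, $\phi$ is a del Pezzo fibration over a smooth curve, $\phi=h\circ p$ for a morphism $h:B\to X'$, and one of the following holds.
\begin{itemize}
\item[(vi1)] All fibers of $\phi$ are the blow-up of $\P^3$ at a point, and all fibers of $h$ are $\P^2$.
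\item[(vi2)] The smooth fibers of $\phi$ and $h$ are $\P^1\times\P^1\times\P^1$ and $\P^1\times\P^1$. The singular ones are $\P^1\times\mathcal Q$ and $\mathcal Q$, for a quadric cone $\mathcal Q\subset\P^3$.
\item[(vi3)] The smooth fibers of $\phi$ are $\P(T_{\P^2})$, and on them $\E$ is a pull-back from $\P^2$. The general fiber of $h$ is $\P^2$. Each singular fiber of $\phi$ is a hyperplane section of $\P^2\times\P^2$, equal to the tautological image of $\P(\O_{\mathbb F_1}(C_0+F)\oplus\O_{\mathbb F_1}(C_0+2F))$.
\end{itemize}
In (vi1) and (vi2), moreover, $(X,\O_X(1),\E)$ is a linear Ulrich triple with bundle map $p:X=\P(\F)\to B$, and $h$ is a del Pezzo fibration for $(B,\det\F)$.
\item[(vii)] $b=3$, $(X,\O_X(1),\E)$ is a linear Ulrich triple with bundle map $p$, and $\phi$ is an equidimensional quadric fibration over a smooth surface. It factors through $p$, and its fibers are disjoint unions of linear spaces.
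\item[(viii)] $b=3$ and $(X,\O_X(1),\E)$ is a linear Ulrich triple with bundle map $p=\phi$.
\item[(ix)] $\phi$ is a non-equidimensional scroll over a normal threefold, and $\phi=h\circ p$ with $h$ birational. The fibers of $\phi$ are disjoint unions of linear spaces, and $\E$ is trivial on the general one.
\item[(x1)] $(X,\O_X(1))=(\P^1\times M,\O_{\P^1}(1)\boxtimes A)$ for a Fano threefold $M$ with $K_M=-2A$, and $\E$ is the pull-back of $\G(A)$ for an Ulrich bundle $\G$ on $(M,A)$.
\item[(x2)] $X=\P^1\times\P(T_{\P^2})$ and $(X,\O_X(1),\E)$ is a linear Ulrich triple over $\P^1\times\P^2$ with $\F=\O_{\P^1}(1)\boxtimes T_{\P^2}$.
\item[(x3)] $X$ is a hyperplane section of $\P^2\times Q_3$ and $\E$ is the pull-back of $\Sp(2)^{\oplus r/2}$.
\item[(x4)] $X$ is a codimension two linear section of $\P^3\times\P^3$ and $\E$ is the pull-back of $\O_{\P^3}(3)^{\oplus r}$ from one factor.
\item[(x5)] $(X,\O_X(1),\E)$ is a linear Ulrich triple over $Q_3$ with $\F=\Sp(1)$. That is, $\E$ is the pull-back of $\G(3)$, where $\G(-2k)\otimes\Sym^k\Sp$ has no cohomology for $0\le k\le2$.
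\end{itemize}
When $c_1(\E)^4>0$, one of the following holds.
\begin{itemize}
\item[(xi)] $X=Q_4$ and $\E$ is $\Sp'$, $\Sp''$ or $\Sp'\oplus\Sp''$.
\item[(xii)] $X$ is a linear $\P^3$-bundle over a smooth curve. On each fiber $\E$ is $T_{\P^3}(-1)\oplus\O^{\oplus(r-3)}$, or $\Omega_{\P^3}(2)\oplus\O^{\oplus(r-3)}$, or $\N(1)\oplus\O^{\oplus(r-2)}$ for a null-correlation bundle $\N$, or the cokernel of an injection $\O(-1)^{\oplus2}\to\O^{\oplus(r+2)}$.
\item[(xiii)] $X$ is a linear $\P^2$-bundle over a smooth surface, and on each fiber $\E$ is $T_{\P^2}(-1)\oplus\O^{\oplus(r-2)}$.
\item[(xiv)] $X$ is a quadric fibration over a smooth curve, $r=2$, and on the general fiber $\E$ is the spinor bundle.
\end{itemize}
Conversely, the bundles in (i)--(xi) other than those in (vi3) and (ix) are Ulrich and not big.
\end{bthm}

The only proof we know of is the original one. The later papers \cite{blv,lt} quote the theorem or its corollaries in dimension four. From \cite{lms1} we keep the division into cases according to $\phi$, and the idea of comparing $\phi$ with $p$. The work inside the cases is shortened in three ways.

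First, if $c_1(\E)^4>0$, formula \eqref{key} shows that $\phi$ contracts a covering family of lines on which $\det\E$ has degree $1$ or $2$. This formula was recently used by Lopez and Takahashi \cite{lt} for varieties of Picard number one. Here it replaces the study of the lines through a general point, the second fundamental form, Sato's theorems, and the classification of ACM bundles on the quintic del Pezzo threefold.

Second, a divisor mapped finitely and birationally onto $B$ forces $p$ to be a $\P^1$-bundle and determines it up to an extension (Claim \ref{section}). This one observation gives (ii1), (iv), (vi1) and (vi2), singular fibers included, and rules out blow-ups. For (vi3) we extend the two projections of the general fiber to every fiber. The longest part of \cite{lms1}, the analysis of singular sextic del Pezzo threefolds, is thereby avoided, along with Fujita's results on del Pezzo fibrations and on singular del Pezzo varieties.

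Third, on a Mukai fourfold $p$ is one of the evident contractions, and most of these are settled by a single criterion (Lemma \ref{pull}). Neither Bogomolov's inequality nor the classification of ACM bundles on $\P^1\times\P^2$ is needed.

No result of \cite{lo,lm,ls,lms1,lms2,lt} is assumed: the few that we need are proved again, with attribution. The classical theorems that we quote are stated in Remark \ref{basic} and \S\ref{classical}.

\section{Notation and basic facts on Ulrich bundles}\label{not}

We work over $\C$ and write $\P(\F)=\Proj\Sym\F$. A sheaf is \emph{acyclic} if all its cohomology groups vanish. A bundle $\F$ is big, or very ample, if $\O_{\P(\F)}(1)$ is. The smooth quadric in $\P^{n+1}$ is $Q_n$. The spinor bundles $\Sp$ on $Q_3$ and $\Sp',\Sp''$ on $Q_4$ are normalized to have determinant $\O(1)$. On $\mathbb F_1$, $C_0$ is the negative section and $F$ is a fiber.

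A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective variety. A morphism factors through a contraction as soon as it contracts all the curves that the latter does \cite[Lemma 1.15]{de}.

\begin{defi}
A contraction $q:X\to Y$ of relative dimension $m$ is a \emph{scroll}, a \emph{quadric fibration} or a \emph{del Pezzo fibration} if $K_X+tH$ is the pull-back of an ample line bundle for $t=m+1$, $m$ or $m-1$ respectively. It is a \emph{linear $\P^m$-bundle} if $Y$ is smooth and $(X,\O_X(1))=(\P(\F),\O_{\P(\F)}(1))$ for a bundle $\F$ on $Y$. In the last case, if $\dim Y\ge1$, we call $(X,\O_X(1),\E)$ a \emph{linear Ulrich triple} with bundle map $q$ when $\E=q^*(\G\otimes\det\F)$ for a bundle $\G$ such that $\G\otimes\Sym^k\F^*$ is acyclic for $0\le k<\dim Y$.
\end{defi}

\begin{remark}\label{basic}
Let $\E$ be an Ulrich bundle of rank $r$ on $X$, and put $W=H^0(\E)$. The following facts are standard \cite[Prop.~2.1]{es}, \cite[\S\S2--3]{be}.
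\begin{itemize}
\item[(a)] There is a presentation $\O_{\P^N}(-1)^{\oplus s}\xrightarrow{\alpha}W\otimes\O_{\P^N}\to\E\to0$. In particular $\E$ is globally generated.
\item[(b)] $\E^*(K_X+(n+1)H)$ is Ulrich, by Serre duality. Also $c_1(\E)H^{n-1}=\frac r2(K_X+(n+1)H)H^{n-1}$, by Riemann--Roch on a curve section.
\item[(c)] The Ulrich bundles on a linear $\P^n$ are the trivial ones. Those on $Q_n$ are the direct sums of spinor bundles.
\end{itemize}
\end{remark}

Let $\pi:\P(\E)\to X$ and $\varphi:\P(\E)\to\P(W)$ be the projections of $\P(\E)\subseteq X\times\P(W)$, and let $\xi$ be the tautological class. We regard the fiber $\Pi_y=\varphi^{-1}(y)$ as a subscheme of $X$. Note that $\E$ is big exactly when $\varphi$ is generically finite. The map $\Phi$ sends $x$ to the quotient $W\to\E_x$.

The next statement is due to Lopez and Sierra \cite[Thm.~2, Lemma 3.3]{ls}.

\begin{lemma}\label{linear}
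If $\E$ is Ulrich, the scheme-theoretic fibers of $\varphi$ and of $\Phi$ are linear subspaces of $\P^N$. Moreover $W\to H^0(\E_{|L})$ is onto for every line $L\subseteq X$.
\end{lemma}
\begin{proof}
Let $u:W\to U$ be a nonzero quotient. The largest subscheme $\Lambda\subseteq\P^N$ on which $u$ factors through $\E$ is the zero scheme of the matrix of linear forms $u\circ\alpha$. It lies in $X$, because $\E_{|\Lambda}$ surjects onto $U\otimes\O_\Lambda$. For $\dim U=1$ and $\dim U=r$ these schemes are the fibers of $\varphi$ and $\Phi$. Finally, the kernel of $W\otimes\O_L\to\E_{|L}$ is a quotient of $\O_L(-1)^{\oplus s}$, so its $H^1$ vanishes.
\end{proof}

The formula below, and the last step of the proof, are in \cite[Lemmas 7.1 and 3.1]{lt}.

\begin{lemma}\label{adjunction}
Let $\E$ be Ulrich and not big. Let $k\ge1$ be the dimension of a general fiber $\Pi$ of $\varphi$, and let $L\subseteq\Pi$ be a line. Then
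\begin{equation}\label{key}
-K_X\cdot L=k+1+c_1(\E)\cdot L.
\end{equation}
If a contraction $q$ of $X$ contracts $L$ and $f$ is any smooth fiber of $q$, then $\E_{|f}$ is not big and $H^0(\E_{|f}(-1))=0$.
\end{lemma}
\begin{proof}
The normal bundle of $\Pi=\P^k$ in $\P(\E)$ is trivial, and so is $\xi_{|\Pi}$. Restricting $K_{\P(\E)}=-r\xi+\pi^*(K_X+\det\E)$ to $\Pi$ gives \eqref{key}.

The lines in the general fibers of $\varphi$ form an irreducible family, so $q$ contracts them all. Then $(\varphi,q\circ\pi)$ is not generically finite, and none of its fibers has an isolated point. Hence $\varphi$ is not generically finite on $\P(\E_{|f})$, so $\E_{|f}$ is not big. A nonzero section of $\E_{|f}(-1)$ would make $2\xi=(\xi+\pi^*H)+(\xi-\pi^*H)$ the sum of an ample and an effective divisor on $\P(\E_{|f})$, hence big.
\end{proof}

The next lemma is a case of \cite[Thm.~1]{lms2}.

\begin{lemma}\label{quadric}
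The non-big Ulrich bundles on $Q_4$ are $\Sp'$, $\Sp''$ and $\Sp'\oplus\Sp''$.
\end{lemma}
\begin{proof}
Identify $Q_4$ with the Grassmannian of lines in $\P^3$. The $\Pi_y$ are the planes of one family for $\Sp'$, and those of the other family for $\Sp''$. For a direct sum, and $y=(y_i)$ with all $y_i\ne0$, we have $\Pi_y=\bigcap\Pi_{y_i}$. Planes of opposite families never meet in just a point, so the three bundles are not big. Any other sum of spinor bundles has a repeated summand. Two distinct planes of the same family meet in a point, so some $\Pi_y$ is a point and the sum is big.
\end{proof}

For $c=0$ the following criterion is \cite[Lemma 4.1]{lo}. Several instances with $c>0$ are worked out separately in \cite{lms1}.

\begin{lemma}\label{pull}
Let $\V$ be a very ample bundle of rank $m+1$ on a smooth projective variety $Y$ of dimension $d\ge1$. Let $X\subseteq\P(\V)$ be a smooth complete intersection of $c$ tautological divisors, $0\le c<m$, with the tautological polarization. Let $\H=\G\otimes\det\V$ be a nonzero bundle on $Y$, with pull-back $\E$ to $X$. Then $\E$ is Ulrich if and only if $\G\otimes\Sym^k\V^*$ is acyclic for $0\le k<d$. In particular, for a line bundle $A$ on $Y$:
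\begin{itemize}
\item[(a)] If $\V=A^{\oplus(m+1)}$, so that $X$ is a linear section of $\P^m\times Y$, then $\E$ is Ulrich if and only if $\H(-mA)$ is Ulrich on $(Y,A)$.
\item[(b)] If $d\ge2$ and $A\oplus A^{\otimes a}$ is a direct summand of $\V$ for some $a\ge2$, then $\E$ is not Ulrich.
\end{itemize}
\end{lemma}
\begin{proof}
Let $E_j$ be the pull-back of $\H$ to $\P(\V)$, twisted by $\O(-j)$. It is acyclic for $1\le j\le m$. For $j=m+1+k$ its cohomology is that of $\G\otimes\Sym^k\V^*$, up to a shift. This settles the case $c=0$. In general the Koszul complex resolves $\E(-j)$ by sums of copies of $E_j,\dots,E_{j+c}$, the last one occurring once. Since $E_1,\dots,E_c$ are acyclic, induction on $j$ shows that $\E(-1),\dots,\E(-j)$ are all acyclic if and only if $E_1,\dots,E_{j+c}$ are. Take $j=\dim X$.

Now (a) is immediate. In (b), if $\E$ were Ulrich, the polynomial $\chi(\G(-tA))$, of degree $d$, would have the $d+1$ roots $0,1,\dots,d-1$ and $a(d-1)$.
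\end{proof}

\section{Fourfolds carrying a non-big Ulrich bundle}

\subsection{Adjunction theory and other classical results}\label{classical}

From now on $X$ is a fourfold. We quote the following results. The first five are also used in \cite{lms1}.

\medskip\noindent
{\bf (R1)} \cite[\S\S7.2--7.3 and Thm.~14.2.3]{bs}, \cite{sv}. Suppose that $X$ is covered by lines, is not a linear $\P^4$, and has $\tau\ge2$. Then $\tau\in\{2,3,4\}$ and $K_X+\tau H=\phi^*\L$ for an ample line bundle $\L$. Moreover:
\begin{itemize}
\item If $\tau=4$, then $X=Q_4$ or $\phi$ is a linear $\P^3$-bundle.
\item If $\tau=3$, then $K_X=-3H$, or $\phi$ is a quadric fibration over a curve, or $\phi$ is a linear $\P^2$-bundle, or $\phi$ is birational and contracts a linear $\P^3$ with normal bundle $\O(-1)$.
\item If $\tau=2$ and $\dim X'=2$, then $X'$ is smooth and $\phi$ is equidimensional, with general fiber $Q_2$.
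\end{itemize}

\medskip\noindent
{\bf (R2)} \cite[Prop.~3.2.1]{bs}. An equidimensional contraction of $X$ whose general fiber is a linear $\P^m$ is a linear $\P^m$-bundle.

\medskip\noindent
{\bf (R3)} \cite[(8.11)]{fu}. The polarized manifolds of dimension $n\in\{3,4\}$ with $K=-(n-1)H$ and Picard number $\rho\ge2$ are $\P^2\times\P^2$ and the threefolds
$$V_7=\P(\O_{\P^2}(1)\oplus\O_{\P^2}(2)),\qquad \P^1\times Q_2=\P(\O_{Q_2}(1)^{\oplus2}),\qquad \P(T_{\P^2}).$$
Here $V_7$ is the blow-up of $\P^3$ at a point. The nef cones of these four varieties show that, up to automorphisms, the bundle projection is their only contraction onto a surface.

\medskip\noindent
{\bf (R4)} \cite[Thm.~7]{mu}, \cite[Table 0.3]{wi}. Suppose that $K_X=-2H$ and $\rho(X)\ge2$. Then either $(X,\O_X(1))=(\P^1\times M,\O(1)\boxtimes A)$ with $K_M=-2A$, or $\rho(X)=2$ and $X$ is in the following table. The last column gives the targets of the two nontrivial contractions, and ``bir.'' marks a birational one.
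\begin{center}
\begin{tabular}{|c|l|l|}
\hline
1 & double cover of $\P^2\times\P^2$ branched in type $(2,2)$ & $\P^2$, $\P^2$\\
2 & divisor of type $(1,2)$ in $\P^2\times\P^3$ & $\P^2$, $\P^3$\\
3 & codimension two linear section of $\P^3\times\P^3$ & $\P^3$, $\P^3$\\
4 & hyperplane section of $\P^2\times Q_3$ & $\P^2$, $Q_3$\\
5 & blow-up of $Q_4$ along a conic whose plane is not in $Q_4$ & $\P^2$, bir.\\
6 & $\P(\N(2))=\P(\Sp(1))$ & $\P^3$, $Q_3$\\
7 & blow-up of $Q_4$ along a line & $\P^3$, bir.\\
8 & $\P(\O_{Q_3}(1)\oplus\O_{Q_3}(2))$ & $Q_3$, bir.\\
9 & $\P(\O_{\P^3}(1)\oplus\O_{\P^3}(3))$ & $\P^3$, bir.\\
\hline
\end{tabular}
\end{center}
No.~7 is a tautological divisor in $\P(\O_{\P^3}(1)^{\oplus2}\oplus\O_{\P^3}(2))$, the blow-up of $\P^5$ along the same line.

\medskip\noindent
{\bf (R5)} A bundle on $\P^m$ of splitting type $(1,0,\dots,0)$ on every line is the sum of a trivial bundle and either $\O(1)$ or $T_{\P^m}(-1)$ \cite[Prop.~IV.2.2]{el}. A globally generated bundle $E$ of rank $r$ on $\P^3$ with $c_1(E)=2$ and $H^0(E(-1))=0$ is the sum of a trivial bundle and $\Omega_{\P^3}(2)$ or $\N(1)$, or is the cokernel of an injection $\O(-1)^{\oplus2}\to\O^{\oplus(r+2)}$ or $\O(-2)\to\O^{\oplus(r+1)}$ \cite[Thm.~1.1]{su} (see also \cite[Rmk.~1]{su2}).

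\medskip\noindent
{\bf (R6)} If $R$ is a $K_X$-negative extremal ray whose curves have anticanonical degree at least $l$, they sweep out a locus of dimension at least $(\dim X+l-1)/2$ \cite[Thm.~0.4]{io}. An integral projective surface with an ample line bundle $A$ such that $A^2=1$ and $h^0(A)\ge3$ is $(\P^2,\O(1))$ \cite[Thm.~1.1]{ko}.

\medskip
We also use the relative cone and base point free theorems \cite[Thms.~3.24, 3.25]{km}, and Tsen's theorem that the function field of a complex curve has trivial Brauer group.

\begin{lemma}\label{tau}
Suppose that $X$ is not a linear $\P^4$ and is covered by lines $L$ with $-K_X\cdot L=t\ge3$. Then $\tau=t\le4$. Hence $\phi$ contracts these lines and is not birational.
\end{lemma}
\begin{proof}
We have $t\le\tau\le4$, so we only need to exclude $t=3$, $\tau=4$. In that case $(K_X+4H)\cdot L=1$. By (R1), $X=\P(\V)$ over a curve dominated by $L$, that is over $\P^1$. But then $K_X+4H=\phi^*\O(\deg\V-2)$ with $\deg\V\ge4$, a contradiction.
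\end{proof}

\subsection{Proof of Theorem \ref{main}}

We start with the converse. Cases (i) and (xi) are Remark \ref{basic}(c) and Lemma \ref{quadric}. In the other cases $\E$ is Ulrich by Lemma \ref{pull} and Remark \ref{basic}(c). It is not big, being a pull-back from a variety of smaller dimension.

Now let $\E$ be Ulrich and not big. If $X$ is a linear $\P^4$ or $Q_4$ we get (i) or (xi), so we exclude these two varieties.

\medskip\noindent
{\bf Case (A)}: $c_1(\E)^4>0$.

\medskip
Take $k$ and $L$ as in Lemma \ref{adjunction} and set $e=c_1(\E)\cdot L$. The lines $L$ cover $X$ and $\det\E$ is big, so $e\ge1$. Also $r\ge2$, since $\E$ is not big. By \eqref{key} and Lemma \ref{tau}, $\phi$ contracts $L$, it is not birational, and
\begin{equation}\label{small}
\tau=k+1+e\le4.
\end{equation}
Thus $e\le2$, and $e=1$ if $\tau=3$. By (R1), the next three claims cover all the possibilities.

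\begin{claim}\label{bundles}
Let $q$ be a linear $\P^m$-bundle structure on $X$ that contracts $L$. If $e=1$, then $\E$ is $T_{\P^m}(-1)\oplus\O^{\oplus(r-m)}$ on every fiber. If $q=\phi$, then (xii) or (xiii) holds.
\end{claim}
\begin{proof}
On any fiber $f$, the bundle $\E_{|f}$ is globally generated with $c_1=e$, and $H^0(\E_{|f}(-1))=0$ by Lemma \ref{adjunction}. For $e=1$ apply the first part of (R5). If $q=\phi$ and $e=2$, then $\tau=4$, $m=3$ and the second part applies. Its last case has $h^0(\E_{|f})=r+1$. This is impossible, because Lemma \ref{linear}, applied to a line in $f$, gives $h^0(\E_{|f})\ge r+2$.
\end{proof}

\begin{claim}
If $\phi$ is a quadric fibration over a curve, then (xiv) holds.
\end{claim}
\begin{proof}
Let $Q=Q_3$ be a general fiber and let $L_1,L_2\subset Q$ be two lines through a point $x$. As $e=1$, we have $\E_{|L_i}=\O(1)\oplus\O^{\oplus(r-1)}$. So the points $y\in\P(\E_x)$ with $L_i\subseteq\Pi_y$ form a hyperplane. If $r\ge3$ the two hyperplanes meet, and some $\Pi_y$ contains the plane $\langle L_1,L_2\rangle$. This plane is contracted by $\phi$, since $L_1$ is. But $Q$ contains no plane, so $r=2$.

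Since $E=\E_{|Q}$ is not big, $0=c_1(E)^3-2c_1(E)c_2(E)=2-2H\cdot c_2(E)$. A general section of $E$ therefore vanishes on a line $Z$, and $E$ is a non-split extension of $\I_Z(1)$ by $\O_Q$. So is $\Sp$, as every line is the zero locus of a section of $\Sp$. Since $\Ext^1(\I_Z(1),\O_Q)\cong H^1(\O_Z(-2))^*=\C$, we get $E\cong\Sp$.
\end{proof}

\begin{claim}
The case $K_X=-3H$ does not occur.
\end{claim}
\begin{proof}
Here $e=1$. If $\rho(X)=1$, Remark \ref{basic}(b) gives $c_1(\E)\equiv rH$, so $e=r\ge2$, a contradiction. By (R3), $X=\P^2\times\P^2$. (This case was first excluded in \cite[Thm.~3]{lms2}.)

We may assume that the second projection $q$ contracts $L$. By Claim \ref{bundles}, $\W=q_*\E$ is locally free of rank $r+1$, and $q^*\W\to\E$ is onto with kernel $\O(-1,a)$ for some $a$. Dualizing and twisting, we get
$$0\to\E^*(j)\to\O(j)\boxtimes\W^*(j)\to\O(j+1,j-a)\to0.$$
The left term is acyclic for $j=-1,0,1$, because $\E^*(2)$ is Ulrich. For $j=-1$ this shows that $\O(0,-1-a)$ is acyclic, so $a\in\{0,1\}$. Let $U=H^0(\W^*(1))$, with its natural map $u:U\to H^0(\O(1,1-a))$. For $j=1$ we find that the multiplication map
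$$H^0(\O(1,0))\otimes U\to H^0(\O(2,1-a))$$
is bijective. If $a=1$, then $\dim U=2$; but two linear forms cannot generate all the quadratic forms on $\P^2$. If $a=0$, then $\dim U=6$; but $H^0(\W^*)\to H^0(\O(1,0))$ is onto by the case $j=0$, so $u$ is onto and $\dim U\ge9$.
\end{proof}

\medskip\noindent
{\bf Case (B)}: $c_1(\E)^4=0$.

\medskip
By Lemma \ref{linear}, $p$ and $\Phi$ have the same scheme-theoretic fibers, and these are linear spaces. We have $\E=p^*\H$ for a bundle $\H$ with ample determinant. Thus $1\le b\le3$ and $\rho(X)\ge2$. Let $\ell$ be a line in a general fiber of $p$. By adjunction, $-K_X\cdot\ell=5-b$.

Part (a) below is a numerical form of the Dichotomy Lemma of \cite{lms1}.

\begin{claim}\label{ray}
\begin{itemize}
\item[(a)] Every curve contracted by $p$ is numerically a multiple of $\ell$. Hence $\phi$ factors through $p$ if it contracts $\ell$, and otherwise $\phi$ and $p$ contract no common curve.
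\item[(b)] If $b\ge2$, the fibers of $p$ have dimension at most $2$.
\item[(c)] If $p$ is equidimensional, then $B$ is smooth and $(X,\O_X(1),\E)$ is a linear Ulrich triple with bundle map $p:X=\P(\F)\to B$.
\end{itemize}
\end{claim}
\begin{proof}
The lines in the general fibers form an irreducible family. Its closure in the Grassmannian covers $X$ and consists of lines contracted by $p$. So each fiber, a linear space, contains a line numerically equivalent to $\ell$. This gives (a).

If a fiber $D$ is a divisor, then $D\cdot\ell=0$, so $D_{|D}\equiv0$ by (a). On a general surface section of $X$, the curve cut by $D$ then has square zero and is orthogonal to $c_1(\E)$. For $b\ge2$ the latter class has positive square, contradicting the Hodge index theorem. This gives (b). Part (c) follows from (R2) and Lemma \ref{pull}.
\end{proof}

\begin{claim}
If $b\le2$, then (ii2), (iii) or (v2) holds.
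\end{claim}
\begin{proof}
By Claim \ref{ray}, $p$ is equidimensional and we have a linear Ulrich triple. By Lemma \ref{tau}, $\tau=5-b$ and $\phi$ factors through $p$. Since $Q_3$ contains no plane, (R1) and (R3) show that $\phi=p$, unless $X=\P^2\times\P^2$ and $p$ is a projection. The latter gives (iii) by Lemma \ref{pull}(a). The former gives (v2) or (ii2), since an acyclic bundle on a curve is a twist of an Ulrich bundle.
\end{proof}

From now on $b=3$. The fibers of $p$ are lines or planes, $K_X\cdot\ell=-2$ and $\tau\ge2$. Our main tool is the following.

\begin{claim}\label{section}
Let $D\subset X$ be a prime divisor such that $p_{|D}:D\to B$ is finite and birational. Then $p_{|D}$ is an isomorphism, $p:X=\P(\F)\to B$ is a linear $\P^1$-bundle, and there is an exact sequence
\begin{equation}\label{ext}
0\to\O_D(H-D)\to\F\to\O_D(H)\to0.
\end{equation}
\end{claim}
\begin{proof}
As $B$ is normal, $p_{|D}$ is an isomorphism. A plane fiber would meet the divisor $D$, hence would meet it in a curve at least. So all fibers are lines and Claim \ref{ray}(c) applies. Now push forward $0\to\O_X(H-D)\to\O_X(H)\to\O_D(H)\to0$, noting that $H-D$ is trivial on the fibers.
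\end{proof}

We first treat $\tau>2$. Then $\phi$ does not contract $\ell$, so $\phi$ and $p$ contract no common curve.

\begin{claim}
If $\tau>2$ and $\phi$ is not a linear $\P^2$-bundle, then (ii1) or (iv) holds.
\end{claim}
\begin{proof}
Note that $K_X\ne-3H$. By (R1), $\phi$ contracts to a point a divisor $D$ that is either a linear $\P^3$ or a quadric $Q_3$, and $\O_D(H-D)=\O_D(a)$. Here $a=1$ if $D$ is a general fiber, and $a=2$ if $\phi$ is birational. The map $p_{|D}$ is finite, hence onto $B$. The linear span of $D$ has dimension at most $4$, so it does not contain $X$, and a general fiber of $p$ meets it in at most one point. Thus $p_{|D}$ is birational.

By Claim \ref{section}, $B\cong D$ and $\F=\O(1)\oplus\O(a)$, as \eqref{ext} splits. Lemma \ref{pull}(b) excludes $a=2$. So $X=\P^1\times B$, and Lemma \ref{pull}(a) gives (ii1) or (iv). In (ii1), $\Phi=p$ because $\O(1)^{\oplus r}$ embeds $\P^3$ in the Grassmannian.
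\end{proof}

\begin{claim}
If $\phi$ is a linear $\P^2$-bundle, then (v1) or (v3) holds.
\end{claim}
\begin{proof}
Write $X=\P(\V)$ over $X'$. A fiber of $\phi$ and a fiber of $p$ are linear spaces with finite intersection, so they meet in at most one reduced point. Hence each of the two maps embeds the fibers of the other.

Suppose that $p$ has a plane fiber. Then $\phi$ maps it isomorphically onto $X'$, so $X'=\P^2$ and $\phi_*\ell$ is the class of a line. From $1=(K_X+3H)\cdot\ell=c_1(\V)-3$ and the ampleness of $\V$, we see that $\V(-1)$ has type $(1,0,0)$ on every line. Its tautological class has degree $0$ on $\ell$, so it is not big. By (R5), $\V(-1)=T_{\P^2}(-1)\oplus\O$, the cokernel of a map $\O(-1)\to\O^{\oplus4}$. Thus $X$ is a hyperplane section of $\P^2\times\P^3$. The projection to $\P^3$ contracts $\ell$ and $\rho(X)=2$, so this projection is $p$. Lemma \ref{pull}(a) gives (v1).

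Otherwise $X=\P(\F)$ over $B$, by Claim \ref{ray}(c). Let $f$ be any fiber of $\phi$ and let $Y=p^{-1}(p(f))$, a $\P^1$-bundle over $\P^2$ with section $f$. The sequence
$$0\to N_{f/Y}\to N_{f/X}=\O_f^{\oplus2}\to (N_{Y/X})_{|f}\to0$$
is an extension of line bundles on $\P^2$. It splits, so $N_{f/Y}$ is trivial. As in \eqref{ext}, it follows that $\F_{|p(f)}=\O(1)^{\oplus2}$. Hence $Y=\P^1\times\P^2$, and it is the Segre variety because it contains disjoint planes and so spans a $\P^5$. One of the planes $\{t\}\times\P^2$ is $f$, so they are all fibers of $\phi$. Therefore $Y=\phi^{-1}(\Gamma)$, where $\Gamma\cong\P^1$ is the image of a fiber of $p$, and $\Gamma^2=Y\cdot\ell=0$.

A smooth rational curve of square zero on a smooth surface is a fiber of a morphism onto a smooth curve \cite[Prop.~V.4.3]{bhpv}. The curves $\Gamma$ cover $X'$ and all have class $\phi_*\ell$, so they are exactly the fibers of one such morphism. Composing it with $\phi$ gives (v3).
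\end{proof}

It remains to treat $\tau=2$. Now $K_X+2H=\phi^*\L$, and Claim \ref{ray}(a) gives $\phi=h\circ p$ for a contraction $h:B\to X'$. In particular the fibers of $\phi$ are disjoint unions of linear spaces. We argue according to $\dim X'$.

\begin{claim}
If $\dim X'\ge2$, then (vii), (viii) or (ix) holds.
\end{claim}
\begin{proof}
If $\dim X'=3$, then $h$ is birational. If $\phi$ is not equidimensional we get (ix). If it is, then $h$ is finite, hence an isomorphism, and Claim \ref{ray}(c) gives (viii).

If $\dim X'=2$, then $\phi$ is flat by (R1), so each fiber $V$ is a surface of degree $2$. Its image $p(V)$ is a fiber of $h$, so it is not a point. It is not a surface either, as $V$ is a union of fibers of $p$. If $V$ contained a plane, all its components would be planes, and a plane cannot map onto a curve. So $p$ has no plane fiber, and Claim \ref{ray}(c) gives (vii).
\end{proof}

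Suppose next that $X'$ is a curve. A general fiber $V$ of $\phi$ has $K_V=-2H_{|V}$, and $p_{|V}$ is a contraction onto a surface. By (R3) it is one of
$$V_7\to\P^2,\qquad \P^1\times Q_2\to Q_2,\qquad \P(T_{\P^2})\to\P^2.$$
The type is determined by the degree and the second Betti number, so it is constant over a dense open set $X'_0\subseteq X'$. On the geometric generic fiber of $h$, the class of $\O(1)$ is Galois invariant, being the unique cube or square root of the anticanonical class. By Tsen's theorem it is defined over $\C(X')$. We pull it back and extend it to a divisor $H_1$ on $X$. After shrinking $X'_0$, the restriction of $H_1$ to each fiber over $X'_0$ is $p^*\O(1)$.

\begin{claim}
If the general fiber is $V_7$ or $\P^1\times Q_2$, then (vi1) or (vi2) holds, respectively.
\end{claim}
\begin{proof}
Set $a=2$ in the first case and $a=1$ in the second, so that $V=\P(\O(1)\oplus\O(a))$. The system $|(H-aH_1)_{|V}|$ is nonempty. Its members are sections of $p_{|V}$, and they are planes, respectively smooth quadric surfaces. Choose a member on the generic fiber of $\phi$, and let $D\subset X$ be its closure. Then $p_{|D}$ is birational and $D$ is flat over $X'$. The families of planes and of quadric surfaces in $\P^N$ are complete, so every fiber $D_t$ is a plane, respectively a possibly singular quadric surface.

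On such a surface a nef line bundle of positive square is ample. Indeed this is clear for $Q_2$, and in the other cases all curves are numerically proportional. The number $c_1(\E)^2\cdot D_t$ is independent of $t$, and it is positive for general $t$. So $\det\E$ is ample on every $D_t$. A curve of $D$ contracted by $p$ would lie in some $D_t$, hence $p_{|D}$ is finite.

By Claims \ref{section} and \ref{ray}(c), we have a linear Ulrich triple, $D\cong B$ is smooth, and the $D_t$ are the fibers of $h$. From $K_X+2H=p^*(K_B+\det\F)$ we get $K_B+\det\F=h^*\L$. Thus $h$ is a del Pezzo fibration for $(B,\det\F)$, and $\det\F_{|D_t}=\omega_{D_t}^{-1}=\O(a+1)$. Then \eqref{ext} restricts to an extension of $\O_{D_t}(1)$ by $\O_{D_t}(a)$, which splits since $H^1(\O_{D_t}(a-1))=0$. So $\phi^{-1}(t)$ is $V_7$, respectively $\P^1\times D_t$, for every $t$.

Finally, in the second case $D$ has a local equation $q_0+sq_1+\dots=0$ in $X'\times\P^3$. Here $s$ is a parameter at $t$ and the $q_i$ are quadratic forms. If $q_0$ had rank at most $2$, then $q_1$ would vanish somewhere on the singular locus of $D_t$, and $D$ would be singular there. So $D_t$ is a smooth quadric or a quadric cone.
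\end{proof}

\begin{claim}
If the general fiber is $\P(T_{\P^2})$, then (vi3) holds.
\end{claim}
\begin{proof}
Set $H_2=H-H_1$. On the fibers over $X'_0$, the divisors $H_1,H_2$ define the two projections to $\P^2$. By flatness and semicontinuity, every fiber $V$ of $\phi$ satisfies
\begin{equation}\label{flag}
H_1^2H_2\cdot V=H_1H_2^2\cdot V=1,\qquad H^0(\O_V(H_i))\ne0.
\end{equation}

We first show that $V$ is integral, by the usual argument with chains of lines. We may assume that $V$ does not lie over $X'_0$. Let $T$ be the closure of the set of lines contained in fibers over $X'_0$. Any two points of the flag variety $\P(T_{\P^2})$ are joined by a chain of three lines. By flatness, the part of $X\times_{X'}X$ over $X'_0$ is dense. So any two points of $V$ are joined by a chain of lines of $T$. A component $V'$ of $V$ has degree $0$ on the lines of $T$, since it misses a dense set of them. Hence $V'$ contains every line of $T$ that meets it, and it is the only component. Its multiplicity is $1$ by \eqref{flag}.

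Next, $H_i$ is $\phi$-nef. Otherwise, as $-K_X$ is $\phi$-ample, there is a $K_X$-negative extremal ray $R$, contracted by $\phi$, with $H_i\cdot R<0$. Its curves $\Gamma$ have $-K_X\cdot\Gamma=2H\cdot\Gamma\ge2$, so by (R6) they sweep out a locus of dimension at least $3$. This locus misses the fibers over $X'_0$, so it contains a whole fiber $V$. But the curves of $R$ in $V$ lie in the zero locus of a nonzero section of $\O_V(H_i)$, a contradiction.

By the relative base point free theorem, $H_i=p_i^*A_i$ for a contraction $p_i:X\to B_i$ over $X'$ and a relatively ample line bundle $A_i$. The general fiber of $(B_i,A_i)$ over $X'$ is $(\P^2,\O(1))$. Let $S_i$ be the fiber of $B_i$ under $V$. It is irreducible, with $A_i^2\cdot S_i=1$ and $h^0(S_i,A_i)\ge3$. In particular it is generically reduced, hence reduced, being a Cartier divisor on a normal variety. By (R6), $(S_i,A_i)=(\P^2,\O(1))$.

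We obtain a morphism $(p_1,p_2):V\to\P^2\times\P^2$, which is finite because $H_1+H_2=H$. By \eqref{flag} it is birational onto an irreducible divisor of type $(1,1)$. This divisor is given by a bilinear form of rank $3$ or $2$, so it is normal, and $V$ maps isomorphically onto it. In rank $3$, $V=\P(T_{\P^2})$. In rank $2$, $V=\{x_1y_2=x_2y_1\}$ is singular. It is the image of
$$\{(x,(s:t),y):\ x_1t=x_2s,\ y_1t=y_2s\}=\P(\O_{\mathbb F_1}\oplus\O_{\mathbb F_1}(F)).$$
The pull-back of $\O(1,1)$ is the tautological class of $\O(C_0+F)\oplus\O(C_0+2F)$. This bundle has $8$ sections and $V$ spans a $\P^7$, so $V$ is its tautological image.

Finally, $\det\E$ is a positive multiple of $H_1$ on the generic fiber of $\phi$. As all fibers are integral, the same holds on $X$ up to a pull-back from $X'$. So $p$ and $p_1$ contract the same curves, and $p=p_1$. This gives the assertions on $h$ and $\E$.
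\end{proof}

We are left with the case in which $X'$ is a point, that is $K_X=-2H$. We apply (R4).

\begin{claim}
If $X=\P^1\times M$, then (x1) or (x2) holds.
\end{claim}
\begin{proof}
The line bundle $\det\E$ is an exterior product, so $p$ is a product of contractions of the two factors. Its fibers are linear and $b=3$. So either $p$ is the projection to $M$, which gives (x1) by Lemma \ref{pull}(a), or $p=\mathrm{id}\times p'$ for a contraction $p'$ of $M$ onto a surface. In the latter case we use (R3). For $M=\P^1\times Q_2$ we get (x1) after permuting the factors, and for $M=\P(T_{\P^2})$ we get (x2).

For $M=V_7$ we have $B=\P^1\times\P^2$ and $\F=\O(1,1)\oplus\O(1,2)$. Put $\G=\H\otimes\det\F^*$. The polynomial $P(s,t)=\chi(\G(-s,-t))$ is nonzero, of degree $1$ in $s$ and $2$ in $t$. By Lemma \ref{pull} it vanishes at
$$(0,0),\ (1,1),\ (1,2),\ (2,2),\ (2,3),\ (2,4).$$
The last three points give $P=(s-2)P_1(t)$. The first three then give $P_1=0$, a contradiction.
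\end{proof}

\begin{claim}
If $X$ is in the table of (R4), then (x3), (x4) or (x5) holds.
\end{claim}
\begin{proof}
The map $p$ is one of the listed contractions onto a threefold. Nos.~1 and 5 have none. Nos.~7, 8 and 9 are excluded by Lemma \ref{pull}(b). Nos.~3 and 4 give (x4) and (x3) by Lemma \ref{pull}(a). No.~6 with $B=Q_3$ gives (x5). It remains to exclude Nos.~6 and 2 with $B=\P^3$. In both cases the first computation is as in \cite{lms1}.

In No.~6 let $H_1=p^*\O(1)$ and $c_1(\E)=aH_1$. The bundle $\N(2)$ has $c_1=4$ and $c_2=5$, so $H_1H^3=11$ and $H^4=24$. Remark \ref{basic}(b) gives $11a=36r$, so $a>3r$. Then $\E^*(3H)$ has negative degree on the lines that are fibers of $X\to Q_3$. But this bundle is Ulrich, hence globally generated, a contradiction.

In No.~2 consider, on $\P^2\times\P^3$, the sequences
$$0\to\O(-j-1)\boxtimes\H(-j-2)\to\O(-j)\boxtimes\H(-j)\to\E(-j)\to0,\qquad j=2,3,4.$$
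By the K\"unneth formula, $\H(-4)$ and $\H(-6)$ are acyclic, and $h^i(\H(-3))=3h^i(\H(-5))$ for all $i$. These conditions force $\chi(\H(t))=\frac r6(t+4)^2(t+6)$, so $\chi(\H(-3))>0$. On the other hand,
$$h^0(\H(-3))=3h^0(\H(-5))\le3h^0(\H(-4))=0,\qquad h^3(\H(-5))\le h^3(\H(-6))=0.$$
Restricting to a plane $P$, the second vanishing gives $H^2(\H_{|P}(-4))=0$. Hence $H^2(\H_{|P}(-3))=0$, and then $H^2(\H(-3))=0$. So $\chi(\H(-3))\le0$, a contradiction.
\end{proof}

All the cases have been covered, and Theorem \ref{main} is proved. \qed

\end{document}
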